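\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Gbar}{{\bar G}}
\newcommand{\kbar}{{\bar k}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\e}{\epsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title[Power Savings for Generalized GCD's]{Power Savings for Generalized
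Greatest Common Divisors and Divisibility Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vojta's conjecture bounds the generalized greatest common divisor of a
point on an algebraic group by a small multiple of its height. We
prove unconditional bounds that save a power of the height. For the
divisibility sequence of a Zariski dense point, the saving holds at
every index on a nonsplit extension of an abelian variety by a torus,
and on average over short intervals on tori and abelian varieties of
dimension at least two. For the gcd of two divisibility sequences on
one elliptic curve, we obtain a power saving at every index~$n$, apart
from the primes that are congruent to~$1$ modulo a large divisor of~$n$.
\end{abstract}

\maketitle

\section*{Introduction}

For multiplicatively independent integers $a,b\ge2$, the theorem of
Bugeaud, Corvaja, and Zannier~\cite{BCZ} says that
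\begin{equation}\label{eq:BCZ}
  \log\gcd(a^n-1,b^n-1)\le \e n+O_\e(1)\qquad\text{for every $\e>0$.}
\end{equation}
Corvaja and Zannier~\cite{CZ} extended it to $S$-units, and
Levin~\cite{Levin1} to tori of any dimension. Silverman~\cite{SilGCD}
recognized~\eqref{eq:BCZ} as a case of Vojta's conjecture for a blowup.
He also attached a divisibility sequence $(D_{nP})_{n\ge1}$ to a
point~$P$ on a group scheme, by letting $D_{nP}$ be the largest integer
modulo which $nP$ is the identity. Call a point \emph{dense} if it
generates a Zariski dense subgroup. For a dense point on an abelian
variety of dimension at least two, Silverman deduced from Vojta's
conjecture that
\begin{equation}\label{eq:Sil}
  \log D_{nP}\le \e n^2+O_\e(1).
\end{equation}
Levin~\cite{Levin2} has now proved this for abelian surfaces. He also
reports that two proofs of an effective form of Vojta's conjecture
were announced in December 2026, one by Alp\"oge and a collaborator and
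one by OpenAI.

In both inequalities the main term is $\e$ times the height of the
point, which is all that Vojta's conjecture asserts. The sequences are
expected to be much smaller; see \cite{AR} and
\cite[Conjecture~10]{SilGCD}. Our aim is to replace~$\e$ by a negative
power of~$n$.

A connected commutative algebraic group~$G$ in characteristic zero is,
geometrically, an extension of an abelian variety of some
dimension~$g$ by $\GG_m^t\times\GG_a^u$. We put
\[
  d=g+t+u,\qquad \beta=\beta(G)=2g+t,\qquad
  L(N)=\begin{cases}1&\text{if $u=0$,}\\ 1+\log N&\text{if $u>0$.}\end{cases}
\]
Thus $G$ has dimension~$d$ and has $n^\beta$ points killed by~$n$. Here
is our main result in the case of divisibility sequences over~$\QQ$.

\begin{theorem}\label{thm:intro}
Let $\Gcal$ be a separated group scheme of finite type over~$\ZZ[1/s]$
whose generic fiber~$G$ is connected and commutative of dimension
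$d\ge1$, and let $P\in\Gcal(\ZZ[1/s])$ be dense in~$G$. There is a
constant~$C$ such that the following hold for all integers $1\le M\le N$.
\begin{itemize}
\item[\upshape(a)]
If $\Ncal\subset[1,N]$ is an arithmetic progression of $M$ integers, then
\[
  \log\lcm\{D_{nP}:n\in\Ncal\}\le C\,(MN^\beta)^{1/d}L(N).
\]
In particular, $\log D_{nP}\le Cn^{\beta/d}L(n)$ for every $n\ge1$.
\item[\upshape(b)]
If $G$ is semiabelian, then
$\displaystyle\sum_{N-M<n\le N}\log D_{nP}\le C\,(MN^\beta)^{1/d}$.
\end{itemize}
\end{theorem}

When $g\ge1$ the height of~$nP$ has order~$n^2$, while $\beta/d<2$
unless $G$ is an abelian variety. So~(a) saves a power at every index.
(This is obvious if $G$ has a nontrivial linear quotient; the content
lies in the nonsplit extensions.) For tori and abelian varieties of
dimension $d\ge2$, part~(b) saves a factor~$M^{1-1/d}$ on every interval
of length~$M$. For these two classes we do not obtain a power saving at
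every index, although Theorem~\ref{thm:elliptic} gives one on
$E\times E$ outside an explicit set of primes.

The proofs use neither Vojta's conjecture nor the Subspace Theorem. We
run Schneider's transcendence method on a group variety~\cite{Wald},
with congruences at all primes in place of the Schwarz lemma. The tools
are Laurent's interpolation determinants~\cite{Laurent}, the zero
estimate of Masser, W\"ustholz, and Philippon~\cite{MW,Phil}, and the
familiar device of passing to division points. The closest earlier
estimates known to us are those of Matthews~\cite{Matthews}, whose
pigeonhole argument gives the exponent $1+1/d$ for a split torus when
$M=N$, and those of Garcia-Fritz and Pasten~\cite{GP}, who bound
generalized gcds by a fixed multiple of the height by counting
sections. Theorem~\ref{thm:elliptic} also uses the points of Jacquinot
and Ribet~\cite{JR} and their relation to the Weil pairing, due to
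Bertrand and Edixhoven~\cite{BE}. Nguyen-Dang~\cite{ND} has applied that
relation to divisibility sequences, to construct examples that satisfy
\cite[Conjecture~10]{SilGCD}.

Section~\ref{sec:cases} states three concrete consequences of our
results. Section~\ref{sec:gcd} collects the properties of generalized
gcds and heights that we need, and Section~\ref{sec:zero} recalls the
zero estimate. The general results, Theorems~\ref{thm:main}
and~\ref{thm:ribet}, are proved in Section~\ref{sec:main}. We deduce the
special cases in Section~\ref{sec:proofs} and Theorem~\ref{thm:intro} in
Section~\ref{sec:divseq}, where we also show that its exponent can be
attained in dimension two. Section~\ref{sec:final} lists what remains
open.

\section{Three consequences over $\QQ$}\label{sec:cases}

Elliptic curves in this section are given by Weierstrass equations
over~$\ZZ$, and $D_P^2$ is the denominator of the $x$-coordinate of~$P$.
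We start with a square root saving in \eqref{eq:BCZ}
and~\eqref{eq:Sil} over an arbitrary interval.

\begin{theorem}\label{thm:intervals}
{\upshape(a)} Let $a,b\ge2$ be multiplicatively independent integers.
There is a constant~$C$ such that
\[
  \sum_{N-M<n\le N}\log\gcd(a^n-1,b^n-1)\le C\sqrt M\,N
  \qquad\text{for $1\le M\le N$.}
\]
{\upshape(b)} Let $E_1$ and $E_2$ be elliptic curves over~$\QQ$, and let
$(P,Q)$ be a dense rational point of $E_1\times E_2$. There is a
constant~$C$ such that
\[
  \sum_{N-M<n\le N}\log\gcd(D_{nP},D_{nQ})\le C\sqrt M\,N^2
  \qquad\text{for $1\le M\le N$.}
\]
\end{theorem}

\begin{example}
Fix $0<\eta<\frac12$ and take $M=N$ in~(b). We find that
\[
  \log\gcd(D_{nP},D_{nQ})\le n^{3/2+\eta}
\]
for all but $O(N^{1-\eta})$ of the integers $n\le N$. It matters here
that $\e$ may shrink with~$n$. For comparison, the explicit bound for
the number of exceptions to~\eqref{eq:BCZ} in~\cite[Remark~3]{Nou} is
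independent of~$N$, but is more than exponential in~$1/\e$.
\end{example}

The second result holds for every index.

\begin{theorem}\label{thm:elliptic}
Let $E/\QQ$ be an elliptic curve and let $P,Q\in E(\QQ)$ be independent.
There is a constant~$C$ such that for every $n\ge1$ and every positive
divisor~$w$ of~$n$,
\[
  \sum_{p\,:\,\gcd(n,p-1)\mid w}\ord_p\bigl(\gcd(D_{nP},D_{nQ})\bigr)\log p
  \le C\,w^{1/3}n^{5/3}.
\]
The same sum, taken instead over the primes of good reduction modulo
which $P$ and~$Q$ generate a cyclic group, is at most~$Cn^{5/3}$.
\end{theorem}

\begin{example}
If $n$ is prime, then up to a factor $\exp(O(n^{5/3}))$, the number
$\gcd(D_{nP},D_{nQ})$ is composed of primes that split completely in
$\QQ(E[n])$. For general~$n$ and fixed $\eta>0$, summing over~$w$ shows
that the primes with $\gcd(n,p-1)\le n^{1-\eta}$ contribute
$O(n^{2-\eta/4})$ to its logarithm.
\end{example}

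The third result is a nonsplit counterpart of Silverman's conditional
bound for $\gcd(D_{nP},a^m-1)$ in \cite[Theorem~4]{SilGCD}. The gcd of
two rational numbers is computed from their numerators.

\begin{theorem}\label{thm:mixed}
Let $E/\QQ$ be an elliptic curve, let $c\in\QQ^*$, and let
$P,Q_1,Q_2\in E(\QQ)$. Assume that $P$ and $Q_1-Q_2$ have infinite order
and that $Q_1,Q_2\notin\{nP:n\ge0\}$. Let $f_n$ be a function with divisor
$n(P)-(nP)-(n-1)(O)$, and put $\tau_n=f_n(Q_1)/f_n(Q_2)$. There is a
constant~$C$ such that
\[
  \log\gcd(D_{nP},\,c^n\tau_n-1)\le Cn^{3/2}\qquad\text{for all $n\ge1$.}
\]
\end{theorem}

\begin{example}
Let $W_n$ be the value at~$P$ of the $n$th division polynomial, and take
$Q_1=-P$ and $Q_2=-2P$. Writing $f_n$ in terms of the Weierstrass
$\sigma$-function gives $\tau_n=W_2^{2n-1}W_{n+2}/(W_3^nW_{n+1})$. Hence
for every fixed $a\in\QQ^*$,
\[
  \log\gcd\Bigl(D_{nP},\ \frac{a^nW_{n+2}}{W_2W_{n+1}}-1\Bigr)=O(n^{3/2}).
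\]
Both entries have logarithmic height of order~$n^2$, and Vojta's
conjecture predicts only~$o(n^2)$.
\end{example}

\section{Generalized gcds and heights on algebraic groups}\label{sec:gcd}

From now on $k$ is a number field, which we enlarge when convenient,
and $G/k$ is a connected commutative algebraic group of dimension
$d\ge1$, written additively. Absolute values extend the usual ones
on~$\QQ$. The symbol $\sum_v$ denotes a sum over the places of a number
field~$K$ over which the points in question are defined, with the
weights $[K_v:\QQ_v]/[K:\QQ]$ understood; it does not depend on~$K$. An
\emph{$M_k$-constant} is a family of numbers $\gamma_v\ge0$ that depend
only on the restriction of~$v$ to~$k$ and vanish for almost all places
of~$k$.

We use Serre's compactification~$\Gbar$, obtained by replacing each
factor of $\GG_m^t\times\GG_a^u$ by~$\PP^1$. Let $\pi$ be its projection
to the abelian quotient of~$G$, and let $\Theta$ be a symmetric ample
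divisor on that quotient. The boundary of~$G$ is $X_1\cup X_0$, where
the divisor $X_1$ comes from the factors~$\GG_m$ and $X_0$ from the
factors~$\GG_a$. We need the following facts from~\cite[\S1]{Serre}.
\begin{itemize}
\item The group $G$ acts on~$\Gbar$ and preserves $X_1$ and~$X_0$.
\item Multiplication by~$2$ extends to~$\Gbar$, with $[2]^*X_1=2X_1$ and
$[2]^*X_0=X_0$.
\item For suitable $a,a'\ge1$, the divisor $a\pi^*\Theta+a'(X_1+X_0)$ is
very ample.
\end{itemize}
We fix the resulting embedding $\Gbar\subset\PP^\nu$ and write $h$ for the
Weil height on~$\PP^\nu$.

\begin{definition}
For $x,y\in\PP^\nu(\kbar)$, with $\|\cdot\|_v$ the maximum norm, put
\[
  \delta_v(x,y)=\max\Bigl\{0,\ -\log
  \frac{\max_{i,j}|x_iy_j-x_jy_i|_v}{\|x\|_v\|y\|_v}\Bigr\}\in[0,\infty].
\]
For $x\in G(\kbar)$, put $\lambda_v(x)=\delta_v(x,O)$.
\end{definition}

These are local heights for the diagonal and for the point~$O$, in the
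sense of~\cite{SilADF}. Up to a bounded function, $\sum_v\lambda_v(x)$ is
the generalized greatest common divisor $h_{\gcd}(x;O)$ of~\cite{SilGCD}.

\begin{remark}\label{rem:cong}
Let $\Gcal$ be a separated model of~$G$ of finite type over a ring of
$S$-integers. After enlarging~$S$, the embedding extends to a morphism
$\Gcal\to\PP^\nu$. So at places~$v$ not above~$S$,
\begin{equation}\label{eq:cong}
  x\equiv O\pmod\varpi\quad\Longrightarrow\quad\lambda_v(x)\ge-\log|\varpi|_v.
\end{equation}
The primes lost in enlarging~$S$ are harmless. If $\gp$ is fixed and $P$
has infinite order, then
\begin{equation}\label{eq:bad}
  nP\equiv O\pmod{\gp^e}\quad\Longrightarrow\quad e\le\ord_\gp(n)+O(1),
\end{equation}
because the $\gp$-adic logarithm is Lipschitz near~$O$ and
$\log(nP)=n\log P$ with $\log P\ne0$.
\end{remark}

\begin{lemma}\label{lem:local}
There is an $M_k$-constant~$\gamma$ such that the following hold for all
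$x,y\in G(\kbar)$ and all places~$v$ of~$\kbar$.
\begin{itemize}
\item[\upshape(a)] $\delta_v(x+y,y)\ge\lambda_v(x)-\gamma_v$.
\item[\upshape(b)] $\lambda_v(qx)\ge\lambda_v(x)-\gamma_v\log(2+|q|)$ for
all $q\in\ZZ$.
\item[\upshape(c)] For every $s\ge0$ there is a point~$z$ with $2^sz=x$
and $\lambda_v(z)\ge\lambda_v(x)-s\gamma_v$.
\item[\upshape(d)] If $\phi:G\to G'$ is a fixed homomorphism, on which
$\gamma$ may depend, then $\lambda_v(\phi(x))\ge\lambda_v(x)-\gamma_v$.
\end{itemize}
\end{lemma}

\begin{proof}
Up to $M_k$-constants, local heights of closed subschemes of projective
varieties are monotone, commute with pullback, and turn intersections
into minima and disjoint unions into maxima \cite[Theorem~2.1]{SilADF}.
Now let $U$ be open in a projective variety~$X$, let $Y\subset U$ be
reduced and closed in~$X$, and let $\phi$ be a morphism from~$U$ to a
projective variety that sends $Y$ into a closed subvariety~$Y'$. The
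closure of the graph of~$\phi$ projects isomorphically over~$U$, so on
it the pullback of~$Y$ is contained in the pullback of~$Y'$. Therefore
\begin{equation}\label{eq:funct}
  \lambda_{Y,v}\le\lambda_{Y',v}\circ\phi+\gamma_v\qquad\text{on $U$.}
\end{equation}
This gives~(d). It gives~(a) on taking $U=G\times\Gbar$,
$Y=\{O\}\times\Gbar$, $\phi(x,y)=(x+y,y)$, and $Y'$ the diagonal. With
$U=G\times G$ and $Y=\{(O,O)\}$ it gives
$\lambda_v(x\pm y)\ge\min\{\lambda_v(x),\lambda_v(y)\}-\gamma_v$, and (b)
follows from the binary expansion of~$q$.

The pullback of~$O$ by $[2]:\Gbar\to\Gbar$ is the reduced scheme~$G[2]$.
Applying~\eqref{eq:funct} to the translations by $2$-torsion points, we
get
\[
  \lambda_v(2z)\le\max_{\tau\in G[2]}\delta_v(z,\tau)+\gamma_v
  \le\max_{\tau\in G[2]}\lambda_v(z-\tau)+2\gamma_v.
\]
After enlarging~$\gamma$, this is~(c) for $s=1$, and we iterate.
\end{proof}

Let $h_2$ be the canonical height for~$\Theta$ composed with~$\pi$, and
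let $h_1$ and $h_0$ be Weil heights for $X_1$ and~$X_0$, taken to be zero
when the divisor is zero. Then
\begin{equation}\label{eq:heights}
  h=ah_2+a'(h_1+h_0)+O(1),\qquad h_i(2x)=2^ih_i(x)+O(1).
\end{equation}
Translation by a fixed point changes $h_1$ and $h_0$ by a bounded amount.
The power savings come from the different growth rates of these three
heights.

\begin{definition}
Let $B,N\ge1$. A point $x\in G(\kbar)$ has \emph{size} $(B,N)$ if
\[
  h_2(x)\le BN^2,\qquad h_1(x)\le BN,\qquad h_0(x)\le BL(N).
\]
\end{definition}

For a finitely generated group $\Gamma\subset G(k)$, we fix a norm on
$\Gamma\otimes\RR$ and write $|x|$ for the norm of the image of~$x$.

\begin{lemma}\label{lem:size}
{\upshape(a)} For each $c\ge1$ there is a~$B$ such that, for all $N\ge1$,
every $x\in\Gamma$ with $|x|\le cN$ has size $(B,N)$.
\par\noindent
{\upshape(b)} Let $x$ have size $(B,N)$, let $N\le2^s<2N$, and let
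$2^sz=x$. Then $h(z)\ll BL(N)$, with a constant depending only on~$G$.
\end{lemma}

\begin{proof}
(a) The function $h_2$ is a quadratic form on~$\Gamma$, so it is~$O(N^2)$.
Write the coordinates of~$x$ with respect to generators of~$\Gamma$ in
binary. This reaches~$x$ from~$O$ in $\log_2N+O(1)$ steps, each a
doubling followed by a translation from a fixed finite set. Hence
$h_1(x)\ll N$ and $h_0(x)\ll L(N)$.

(b) Iterating~\eqref{eq:heights} gives $h_2(z)\le B$, $h_1(z)\le B+O(1)$,
and $h_0(z)\le BL(N)+O(s)$. If $u=0$, then $h_0$ vanishes.
\end{proof}

\section{The zero estimate}\label{sec:zero}

For a finite set $\Sigma\subset G(\kbar)$, let $\Sigma(d)$ be the set of
sums of $d$ elements of~$\Sigma$, with repetitions allowed. For an
algebraic subgroup~$H$, let $\Sigma_H$ be the image of~$\Sigma$ in~$G/H$.
We use the case without multiplicities of
\cite[Th\'eor\`eme~2.1]{Phil}.

\begin{theorem}[Philippon]\label{thm:zero}
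There is a constant~$c_0$, depending only on $G\subset\PP^\nu$, with the
following property. Let $\Sigma\subset G(\kbar)$ be a finite set
containing~$O$. If a form of degree $\ell\ge1$ vanishes on $\Sigma(d)$
but not on all of~$G$, then there is a connected algebraic subgroup
$H\ne G$ with
\[
  \#\Sigma_H\le c_0\,\ell^{\dim G/H}.
\]
\end{theorem}

\begin{remark}
Philippon works over the complex numbers. His theorem also bounds the
degree of~$H$, so by specialization we may take~$H$ over~$\kbar$. All
subgroups below are defined over~$\kbar$.
\end{remark}

\section{Applying the zero estimate to division points}\label{sec:main}

The basic estimate says that if $\Sigma$ is large compared to a finite
set~$T$, then some point of $\Sigma(d)$ is not very close to~$T$, even
when the nearest point of~$T$ may vary with the place.

\begin{proposition}\label{prop:key}
There is a constant $\kappa\ge1$, depending only on~$G$, and for each
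$B\ge1$ there is a constant~$C$, with the following property. Let
$N\ge1$. Let $\Sigma$ and~$T$ be nonempty finite subsets of~$G(\kbar)$
such that $O\in\Sigma$ and every point of $\Sigma(d)\cup T$ has size
$(B,N)$. Put $\Delta=(\#T\cdot N^\beta)^{1/d}$, and assume that
\begin{equation}\label{eq:hyp}
  \#\Sigma_H\cdot N^{\beta(G/H)}\ge\kappa\,\Delta^{\dim G/H}
\end{equation}
for every connected algebraic subgroup $H\ne G$. Then there is a point
$x\in\Sigma(d)$ with
\[
  \sum_v\max_{y\in T}\lambda_v(x-y)\le C\Delta L(N).
\]
\end{proposition}

\begin{proof}
Choose $m=2^s$ with $N\le m<2N$, and let $\Sigma'$ and $T'$ be the
inverse images of $\Sigma$ and~$T$ under multiplication by~$m$. By
Lemma~\ref{lem:size}(b), all points of $\Sigma'(d)\cup T'$ have height
$O(BL(N))$. Put $r=\#T'=m^\beta\,\#T$, and let $\ell$ be the least
positive integer with $\ell^d\ge2r\,d!$. Then $\ell\le c_1\Delta$ for
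some $c_1=c_1(G)\ge1$. We take $\kappa=c_0c_1^d+1$.

Connected commutative groups over~$\kbar$ are divisible, so $\Sigma'_H$
is the full inverse image of $\Sigma_H$ under multiplication by~$m$
on~$G/H$. By~\eqref{eq:hyp},
\[
  \#\Sigma'_H=m^{\beta(G/H)}\,\#\Sigma_H>c_0\,\ell^{\dim G/H}
\]
for all connected $H\ne G$. Theorem~\ref{thm:zero} now shows that a form
of degree~$\ell$ vanishing on $\Sigma'(d)$ vanishes on~$G$.

Fix homogeneous coordinates for the points of $\Sigma'(d)\cup T'$, and
let $\ev(z)$ be the vector of all monomials of degree~$\ell$ in the
coordinates of~$z$. By what we just proved, the dimension of the span
of $\ev(\Sigma'(d))$ is the value at~$\ell$ of the Hilbert function
of~$\Gbar$. This is at least $\binom{\ell+d}{d}\ge2r$. Choose
$y_1,\dots,y_{r_0}\in T'$, with $r_0\le r$, whose vectors form a basis
for the span of~$\ev(T')$. We can then choose
$x_1,\dots,x_r\in\Sigma'(d)$ so that
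\[
  \ev(y_1),\dots,\ev(y_{r_0}),\ \ev(x_1),\dots,\ev(x_r)
\]
are linearly independent. Let $\Omega\ne0$ be a maximal minor of the
matrix with these rows.

We estimate $\Omega$ at a place~$v$. Put $\theta_v=1$ if $v$ is
archimedean and $\theta_v=0$ otherwise. Suppose that $z$ and~$y$ are
scaled so that $\|z\|_v=\|y\|_v=1$ and the $i$th coordinate of~$y$
is~$1$, and let $\alpha$ be the $i$th coordinate of~$z$. Then
$\|z-\alpha y\|_v\le2^{\theta_v}\exp(-\delta_v(z,y))$, and therefore
\[
  \|\ev(z)-\alpha^\ell\ev(y)\|_v\le(2\ell)^{\theta_v}\exp(-\delta_v(z,y)).
\]
We use this with $z=x_j$ and with the point $y\in T'$ that is nearest
to~$x_j$ at~$v$. Subtracting a multiple of $\ev(y)$ from the row
$\ev(x_j)$ does not change~$\Omega$, since $\ev(y)$ is in the span of the
first $r_0$ rows. Doing so for every~$j$, we obtain
\begin{multline*}
  \log|\Omega|_v\le\ell\sum_{i=1}^{r_0}\log\|y_i\|_v
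  +\ell\sum_{j=1}^r\log\|x_j\|_v\\
  -\sum_{j=1}^r\max_{y\in T'}\delta_v(x_j,y)
  +\theta_v\log\bigl((2r)!\,(2\ell)^r\bigr).
\end{multline*}
We sum over~$v$, apply the product formula, and divide by~$r$. For at
least one~$j$ this gives
\begin{equation}\label{eq:onej}
  \sum_v\max_{y\in T'}\delta_v(x_j,y)\ll\ell BL(N)+\log(2r\ell)\ll B\Delta L(N).
\end{equation}

Put $x=mx_j\in\Sigma(d)$. Given $v$ and $y\in T$,
Lemma~\ref{lem:local}(c) provides a point~$z$ with $mz=x-y$ and
$\lambda_v(z)\ge\lambda_v(x-y)-s\gamma_v$. The point $x_j-z$ lies
in~$T'$, and by Lemma~\ref{lem:local}(a),
\[
  \delta_v(x_j,x_j-z)\ge\lambda_v(x-y)-(s+1)\gamma_v.
\]
So the sum in the proposition exceeds the one in~\eqref{eq:onej} by at
most $O(1+\log N)$. Finally, $1+\log N\le\Delta L(N)$. This is clear if
$u>0$, and if $u=0$, then $\beta\ge d$ and $\Delta\ge N$.
\end{proof}

To use the proposition, we need many points that are congruent to
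points of a smaller set. An arithmetic progression supplies them.

\begin{theorem}\label{thm:main}
Let $G/k$ be a connected commutative algebraic group of dimension
$d\ge1$, and let $\Gamma\subset G(k)$ be a finitely generated group.
There are a constant~$C$ and a finite union~$Z$ of proper algebraic
subgroups of~$G$ with the following property. Let $M,N\ge1$, and let
$P_0,\dots,P_{M-1}\in\Gamma\smallsetminus Z$ be an arithmetic progression
with $|P_e|\le N$ for all~$e$. If $M>1$, assume that its common
difference is dense. Then
\[
  \sum_v\max_{0\le e<M}\lambda_v(P_e)\le C\,(MN^\beta)^{1/d}L(N).
\]
In particular, $h_{\gcd}(x;O)\ll N^{\beta/d}L(N)$ for all
$x\in\Gamma\smallsetminus Z$ with $|x|\le N$.
\end{theorem}

\begin{proof}
We use induction on~$d$. As $H$ runs through the connected subgroups
other than $0$ and~$G$, the pair $(d',\beta')=(\dim G/H,\beta(G/H))$
takes finitely many values (none if $d=1$). For each value, fix one
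quotient $\phi:G\to G'$ that realizes it, and give $\phi(\Gamma)$ the
quotient norm. Let $Z$ be the union of the torsion subgroup
of~$\Gamma$ and the inverse images of the exceptional sets for these
quotients. Fix an integer $J\ge2d\kappa$, and put
$\Delta_0=(MN^\beta)^{1/d}$.

Suppose that $MN^{\beta'}<J^2\Delta_0^{d'}$ for one of our pairs. Then
the result follows from Lemma~\ref{lem:local}(d) and the induction
hypothesis for the points~$\phi(P_e)$, since $G'$ has no unipotent part
if $G$ has none. So we may assume that
\begin{equation}\label{eq:quot}
  MN^{\beta(G/H)}\ge J^2\Delta_0^{\dim G/H}
  \qquad\text{for all connected $H\ne0,G$.}
\end{equation}

Let $Q$ be the common difference if $M>1$, and let $Q=P_0$ if $M=1$. In
both cases $Q$ has infinite order, $P_e=P_0+eQ$, and $M|Q|\le4N$. We
define $\Sigma$ and~$T$ in one of two ways.

\emph{Case 1: the points $jP_0+iQ$ with $0\le j<J$ and $0\le i<JM$ are
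distinct.} Let $\Sigma$ be the set of these points, and let
$T=\{iQ:|i|<dJM\}$. A point of $\Sigma(d)$ has the form $x=jP_0+iQ$
with $0\le j<dJ$ and $0\le i<dJM$. For each~$e$, the point
$x-jP_e=(i-je)Q$ is in~$T$.

\emph{Case 2: these points are not distinct.} Then $j_0P_0=i_0Q$ with
$0<j_0<J$ and $|i_0|<JM$. So $j_0P_e=n_eQ$ with $n_e=i_0+j_0e$, and
$0<|n_e|<2JM$ because $P_e$ is not a torsion point. Let
\[
  \Sigma=\{iQ:0\le i<J^2M\},\qquad T=\{iQ:0\le i<2JM\}.
\]
For $x=iQ\in\Sigma(d)$, write $i=i'|n_e|+i''$ with $0\le i''<|n_e|$. Then
$i''Q\in T$ and $x-i''Q=\pm i'j_0P_e$.

In both cases we have the following properties.
\begin{itemize}
\item[(i)] $\#\Sigma=J^2M$ and $\#T\le2dJM$.
\item[(ii)] $\Sigma$ contains $O,Q,\dots,(M-1)Q$.
\item[(iii)] Every point of $\Sigma(d)\cup T$ has norm at most $8dJ^2N$.
\item[(iv)] For each $x\in\Sigma(d)$ and each~$e$, there is a $y\in T$
with $x-y=qP_e$ and $|q|\le dJ^3M$.
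\end{itemize}
If $H\ne0,G$ is connected, then (ii) and the density assumption give
$\#\Sigma_H\ge M$. We use \eqref{eq:quot} for these~$H$, and~(i) for
$H=0$. Since $\Delta^d\le2dJ\Delta_0^d$, we get
\[
  \#\Sigma_H\cdot N^{\beta(G/H)}\ge J^2\Delta_0^{\dim G/H}
  \ge\frac{J}{2d}\,\Delta^{\dim G/H}\ge\kappa\,\Delta^{\dim G/H}.
\]
By (iii) and Lemma~\ref{lem:size}(a), Proposition~\ref{prop:key} applies
with a constant~$B$ that depends only on $G$ and~$\Gamma$. Let $x$ be the
point that it provides. By (iv) and Lemma~\ref{lem:local}(b),
\[
  \max_e\lambda_v(P_e)\le\max_{y\in T}\lambda_v(x-y)+\gamma_v\log(2+dJ^3M).
\]
We sum over~$v$ and use $\log(2M)\ll M^{1/d}\le\Delta_0$.
\end{proof}

For an abelian variety and $M=1$, Theorem~\ref{thm:main} gives only the
trivial exponent~$2$. To do better we lift the point to an extension
by~$\GG_m$, in such a way that congruences lift with it. For a point~$P$
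on an abelian variety~$A/k$, let $\gd_P$ be the pullback by~$P$ of the
ideal of the zero section of the N\'eron model. Let $e_n$ be the Weil
pairing between $A$ and its dual~$\hat A$.

\begin{theorem}\label{thm:ribet}
Let $A/k$ be an abelian variety of dimension $g\ge1$, let
$f:A\to\hat A$ be a homomorphism such that $f-\hat f$ is an isogeny, and
let $P\in A(k)$ be dense. There are a finite set of places~$S$ and a
constant~$C$ such that for every $n\ge1$ and every positive divisor~$w$
of~$n$,
\[
  \sum_\gp\ord_\gp(\gd_{nP})\log\operatorname{N}\gp
  \le C\,n^2\Bigl(\frac wn\Bigr)^{1/(g+1)}.
\]
The sum is over the primes $\gp\notin S$ that divide $\gd_{nP}$ and for
which $e_n(P,fP)^w=1$ in the residue field.
\end{theorem}

\begin{proof}
Let $G$ be the extension of $\hat A$ by~$\GG_m$ with class~$P$, so that
$d=g+1$ and $\beta=2g+1$. Choose~$S$ so that $A$ has good reduction and
\eqref{eq:cong} holds outside~$S$, and so that all primes outside~$S$ are
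odd and unramified over~$\QQ$. By \cite[Propositions~3.1 and~3.3]{BE},
there is an $S$-integral point~$R$ of~$G$, the \emph{Ribet point}, that
lies over $(f-\hat f)P$ and has the following property. After any base
change for which $nP=O$, we have
\begin{equation}\label{eq:weil}
  nR=e_n(P,fP)^{\pm1}\in\GG_m.
\end{equation}
(The sign is a matter of convention.)

Let $\gp$ be a prime in the sum, let $\varpi$ be a uniformizer, and let
$e=\ord_\gp(\gd_{nP})$. By~\eqref{eq:weil} there is a $\gp$-adic unit
$z\in k$ with
\[
  nR\equiv z\pmod{\gp^e},\qquad z^n\equiv1\pmod{\gp^e},\qquad
  z^w\equiv1\pmod\gp.
\]
Let $v$ lie over~$\gp$. Since $\gp$ is odd and unramified,
$|z^n-1|_v=|n/w|_v\,|z^w-1|_v$. If $\zeta\in\mu_w$ is nearest to~$z$, then
$|z-\zeta'|_v\ge|\zeta-\zeta'|_v$ for all $\zeta'\in\mu_w$, so
$|z^w-1|_v\ge|w|_v\,|z-\zeta|_v$. Thus $|z-\zeta|_v\le|\varpi^e/n|_v$, and
\eqref{eq:cong} gives
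\begin{equation}\label{eq:lift}
  \max_{\zeta\in\mu_w}\lambda_v(nR-\zeta)\ge-e\log|\varpi|_v+\log|n|_v.
\end{equation}
Here $nR-\zeta$ is computed in~$G$. The terms $\log|n|_v$ add up to at
least $-\log n$, so it suffices to prove that
\begin{equation}\label{eq:goal}
  \sum_v\max_{\zeta\in\mu_w}\lambda_v(nR-\zeta)\ll\Delta,
  \qquad\text{where }\Delta=(wn^{2g+1})^{1/(g+1)}.
\end{equation}

Fix an integer $J\ge\kappa$. We apply Proposition~\ref{prop:key} with
\[
  N=n,\qquad T=\mu_w,\qquad\Sigma=\{jnR+\zeta:0\le j<J,\ \zeta\in\mu_w\}.
\]
The height $h_1$ is bounded on torsion points by~\eqref{eq:heights}, and
each translation by~$R$ changes it by~$O(1)$. Also $h_2\ll n^2$
on~$\Sigma(d)$. So the size condition holds with a fixed~$B$.

We check~\eqref{eq:hyp}. For $H=0$ it holds because $\#\Sigma=Jw$. Next,
every connected subgroup $H\ne0$ contains~$\GG_m$. Otherwise $H$ would
be an abelian variety with a finite map to~$\hat A$, over which the
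extension splits. Then $P$ would be in the kernel of the dual
surjection $A\to\hat H$, which is impossible for a dense point. So for
$H\ne0,G$, the group $G/H$ is an abelian variety of some dimension
$d'\ge1$, and is a quotient of~$\hat A$. The image of~$R$ in it has
infinite order, since $(f-\hat f)P$ is dense in~$\hat A$. As
$\Delta\le n^2$, we get
\[
  \#\Sigma_H\cdot n^{\beta(G/H)}=Jn^{2d'}\ge\kappa\Delta^{d'}.
\]

The proposition now gives a point $x=jnR+\xi$, with $0\le j<dJ$ and
$\xi\in\mu_w$, such that $\sum_v\max_{y\in\mu_w}\lambda_v(x-y)\ll\Delta$.
For each $\zeta\in\mu_w$ we have $x-(\xi+j\zeta)=j(nR-\zeta)$, and
$\xi+j\zeta\in\mu_w$. So \eqref{eq:goal} follows from
Lemma~\ref{lem:local}(b).
\end{proof}

\section{Proofs of Theorems~\ref{thm:intervals},~\ref{thm:elliptic},
and~\ref{thm:mixed}}\label{sec:proofs}

We will apply Theorem~\ref{thm:main} to $\Gamma=\ZZ P$, where $P$ is dense
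and $|nP|=|n|$. Since $G$ is connected, every nonzero multiple of~$P$ is
dense, and so lies outside~$Z$. Hence for an arithmetic progression
$\Ncal\subset[1,N]$ of length~$M$,
\begin{equation}\label{eq:cyclic}
  \sum_v\max_{n\in\Ncal}\lambda_v(nP)\ll(MN^\beta)^{1/d}L(N).
\end{equation}
By~\eqref{eq:cong}, this bounds a least common multiple. The next lemma
passes from there to a product.

\begin{lemma}\label{lem:sum}
Let $(a_n)_{n\ge1}$ be positive integers with
$\gcd(a_m,a_n)=a_{\gcd(m,n)}$. Let $\sigma>0$ and $\rho\ge1$, and suppose
that
\[
  \log\lcm\{a_n:N-M<n\le N\}\ll M^\sigma N^\rho
  \qquad\text{for $1\le M\le N$.}
\]
Then $\sum_{N-M<n\le N}\log a_n\ll M^\sigma N^\rho$.
\end{lemma}

\begin{proof}
For a prime power~$q$ that divides some term, there is an integer~$r(q)$
such that $q\mid a_n$ if and only if $r(q)\mid n$. The interval contains
at most $1+M/r(q)$ such~$n$, and at most one if $r(q)>M$. So the sum
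exceeds the logarithm of the least common multiple by at most
\[
  M\sum_{r(q)\le M}\frac{\Lambda(q)}{r(q)}
  \le M\sum_{1\le2^j\le M}2^{-j}\log\lcm\{a_n:n\le2^{j+1}\}
  \ll M^{\sigma+\rho},
\]
where $\Lambda$ is the von Mangoldt function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intervals}]
For~(a) we take the dense point $(a,b)$ of~$\GG_m^2$, where
$(d,\beta)=(2,2)$. For~(b) we take the point $(P,Q)$ of $E_1\times E_2$,
where $(d,\beta)=(2,4)$. Let $S$ be a sufficiently large finite set of
primes, and let $a_n$ be the prime-to-$S$ part of the gcd in question.
A power of a prime outside~$S$ divides~$a_n$ exactly when the $n$th
multiple of our point is the identity modulo that power. So by
\eqref{eq:cong} and~\eqref{eq:cyclic}, Lemma~\ref{lem:sum} applies with
$\sigma=1/2$ and $\rho=\beta/2$. By~\eqref{eq:bad}, the primes in~$S$
contribute $O(M\log2N)$, which is $O(\sqrt M\,N)$.
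\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
The point $(P,Q)$ is dense in $A=E\times E$. Otherwise
$\alpha P+\alpha'Q=O$ for geometric endomorphisms $\alpha,\alpha'$, say
with $\alpha\ne0$. Multiplying by the dual of~$\alpha$, we may assume that
$\alpha\in\ZZ$. The Galois conjugates of~$\alpha'$ add up to an
endomorphism defined over~$\QQ$, which is an integer. So adding the
conjugates of the relation contradicts the independence of $P$ and~$Q$.

We identify $A$ with its dual by the product polarization and put
$f(x,y)=(y,0)$. Then $f-\hat f$ is an isomorphism, and the pairing in
Theorem~\ref{thm:ribet} is the usual Weil pairing $e_n(P,Q)$ on~$E$. Let
$p\notin S$ divide $\gcd(D_{nP},D_{nQ})$. Modulo~$p$, this pairing is an
$n$th root of unity in~$\mathbb{F}_p^*$, so its order divides
$\gcd(n,p-1)$. Being alternating, it is trivial if $P$ and~$Q$ generate
a cyclic group modulo~$p$. Both assertions follow from
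Theorem~\ref{thm:ribet} with $g=2$, together with~\eqref{eq:bad} for the
primes in~$S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Let $G$ be the generalized Jacobian of~$E$ with modulus $(Q_1)+(Q_2)$;
see \cite[Chapters~V and~VII]{SerreAG}. It is an extension of~$E$
by~$\GG_m$ with class $\pm(Q_1-Q_2)$, so $(d,\beta)=(2,3)$. The divisor of
a function~$f$ without zeros or poles at $Q_1,Q_2$ represents the
element $f(Q_1)/f(Q_2)$ of $\GG_m\subset G$. Consider the morphism
\[
  \psi:(E\smallsetminus\{Q_1,Q_2\})\times\GG_m\longrightarrow G,\qquad
  \psi(X,z)=\bigl[(X)-(O)\bigr]+z,
\]
and put $\tilde P=\psi(P,c)$. Then $\psi(O,1)=O$, and the definition
of~$f_n$ gives $n\tilde P=\psi(nP,c^n\tau_n)$.

The closure of $\ZZ\tilde P$ maps onto~$E$. If it were not~$G$, the
extension would split after an isogeny, and $Q_1-Q_2$ would be a torsion
point. So $\tilde P$ is dense. For $p$ outside a fixed finite set, $\psi$
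extends over~$\ZZ_p$ to a neighborhood of the section~$(O,1)$. If $p^e$
divides $\gcd(D_{nP},c^n\tau_n-1)$ for such a~$p$, then
$n\tilde P\equiv O\pmod{p^e}$. We conclude by \eqref{eq:cong}
and~\eqref{eq:cyclic} with $M=1$, using~\eqref{eq:bad} on~$E$ for the
remaining primes.
\end{proof}

\section{Growth of geometric divisibility sequences}\label{sec:divseq}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
An integer~$q$ prime to~$s$ divides $D_{nP}$ exactly when $nP$ is the
identity in $\Gcal(\ZZ/q\ZZ)$. So \eqref{eq:cong} and~\eqref{eq:cyclic}
give~(a), except for the contribution of a fixed finite set of primes.
By~\eqref{eq:bad} these contribute $O(1+\log N)$, and
$1+\log N\le N^{\beta/d}L(N)$.

The same description shows that $\gcd(D_{mP},D_{nP})=D_{\gcd(m,n)P}$. If
$G$ is semiabelian, then $\beta\ge d$, and (b) follows from~(a) and
Lemma~\ref{lem:sum} with $\sigma=1/d$ and $\rho=\beta/d$.
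\end{proof}

\begin{remark}
On an abelian variety of dimension~$g$, the average of $\log D_{nP}$ over
$n\le N$ is $O(N^{1+1/g})$, in place of the $o(N^2)$ that
follows from~\eqref{eq:Sil}. On an extension of an elliptic curve
by~$\GG_m^t$, we have $\log D_{nP}\ll n^{1+1/(t+1)}$ for every~$n$. On the
universal vector extension of any abelian variety, we have
$\log D_{nP}\ll n\log2n$ for every~$n$.
\end{remark}

\begin{example}\label{ex:sharp}
The exponent in~\eqref{eq:cyclic} can be attained with $d=2$ and $M=N$.
Let $E$ have complex multiplication over~$k$, let $P\in E(k)$ have
infinite order, and let $f$ be an endomorphism that is not an integer.
Take $G$ and~$R$ as in the proof of Theorem~\ref{thm:ribet}, and put the
primes dividing $\gd_P$ in~$S$. The list of subgroups in that proof shows
that $R$ is dense. Here $\beta=3$, so
\[
  \sum_v\max_{n\le N}\lambda_v(nR)\ll N^2.
\]
Now let $\alpha$ be an endomorphism of prime degree~$q$. Modulo any
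$\gp\notin S$ dividing~$\gd_{\alpha P}$, both $P$ and~$fP$ lie in the cyclic
group $\ker\alpha$, so $e_q(P,fP)=1$. By Siegel's theorem, the
prime-to-$S$ part of $\gd_{\alpha P}$ has logarithmic norm $\gg q$ for
large~$q$. So by~\eqref{eq:lift} with $w=1$, its primes contribute
$\gg q$ to $\sum_v\lambda_v(qR)$. These sets of primes are disjoint for
different~$q$, and a positive proportion of all primes~$q$ occur. Hence
the sum above is $\gg N^2/\log N$ for large~$N$.
\end{example}

\section{Concluding remarks and questions}\label{sec:final}

The main problem that we leave open is a power saving at every index
in \eqref{eq:BCZ} and~\eqref{eq:Sil}. For two points on one elliptic
curve, Theorem~\ref{thm:elliptic} reduces it to the primes with
$\gcd(n,p-1)>n^{1-\eta}$. For $\GG_m^2$ such a reduction would gain
nothing, since every primitive prime divisor of $a^n-1$ is congruent
to~$1$ modulo~$n$.

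Nor do our bounds prove the conjecture of Ailon and Rudnick~\cite{AR}, or
its extension \cite[Conjecture~10]{SilGCD} that $D_{nP}=D_P$ infinitely
often. On a semiabelian variety we show that $\log D_{nP}$ is
$O(N^{(g+1)/d})$ on average over $n\le N$. This exponent tends to zero
as the toric rank grows, but it is always positive.

We close with two questions that may be more accessible.

\begin{question}
Does Theorem~\ref{thm:intro}(a) hold for an arbitrary set of $M$
integers in~$[1,N]$?
\end{question}

\begin{question}
For a dense point on an extension of an elliptic curve by~$\GG_m$, we have
proved that $h_{\gcd}(nP;O)\ll n^{3/2}$, and Example~\ref{ex:sharp} shows
that the exponent cannot in general be less than~$1$. Is the truth
$O(n^{1+\e})$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AR} N. Ailon and Z. Rudnick, Torsion points on curves and common
divisors of $a^k-1$ and $b^k-1$, \emph{Acta Arith.} 113 (2004), 31--38.

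\bibitem{BE} D. Bertrand and B. Edixhoven, Pink's conjecture on unlikely
intersections and families of semi-abelian varieties, \emph{J. \'Ec.
polytech. Math.} 7 (2020), 711--742.

\bibitem{BCZ} Y. Bugeaud, P. Corvaja, and U. Zannier, An upper bound for
the G.C.D. of $a^n-1$ and $b^n-1$, \emph{Math. Z.} 243 (2003), 79--84.

\bibitem{CZ} P. Corvaja and U. Zannier, A lower bound for the height of a
rational function at $S$-unit points, \emph{Monatsh. Math.} 144 (2005),
203--224.

\bibitem{GP} N. Garcia-Fritz and H. Pasten, A criterion for non-density
of integral points, arXiv:2311.17701.

\bibitem{JR} O. Jacquinot and K. Ribet, Deficient points on extensions of
abelian varieties by $\GG_m$, \emph{J. Number Theory} 25 (1987), 133--151.

\bibitem{Laurent} M. Laurent, Sur quelques r\'esultats r\'ecents de
transcendance, \emph{Ast\'erisque} 198--200 (1991), 209--230.

\bibitem{Levin1} A. Levin, Greatest common divisors and Vojta's
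conjecture for blowups of algebraic tori, \emph{Invent. Math.} 215
(2019), 493--533.

\bibitem{Levin2} A. Levin, A classical proof of Vojta's conjecture for
blowups of abelian surfaces and Silverman's GCD conjecture for elliptic
divisibility sequences, arXiv:2612.27652.

\bibitem{MW} D. Masser and G. W\"ustholz, Zero estimates on group
varieties I, \emph{Invent. Math.} 64 (1981), 489--516.

\bibitem{Matthews} C. R. Matthews, Counting points modulo $p$ for some
finitely generated subgroups of algebraic groups, \emph{Bull. London
Math. Soc.} 14 (1982), 149--154.

\bibitem{ND} K.-H. Nguyen-Dang, Ribet points, geometric divisibility
sequence and order of reductions on semiabelian varieties,
arXiv:2608.19742.

\bibitem{Nou} A. Noubissie, On quantitative aspects of ideal membership
certificate and GCD inequality for polynomials evaluated at almost
units, arXiv:2611.11341.

\bibitem{Phil} P. Philippon, Lemmes de z\'eros dans les groupes
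alg\'ebriques commutatifs, \emph{Bull. Soc. Math. France} 114 (1986),
355--383; errata, 115 (1987), 397--398.

\bibitem{Serre} J.-P. Serre, Quelques propri\'et\'es des groupes
alg\'ebriques commutatifs, Appendix~II to~\cite{Wald}.

\bibitem{SerreAG} J.-P. Serre, \emph{Algebraic Groups and Class Fields},
Springer, 1988.

\bibitem{SilADF} J. H. Silverman, Arithmetic distance functions and
height functions in Diophantine geometry, \emph{Math. Ann.} 279 (1987),
193--216.

\bibitem{SilGCD} J. H. Silverman, Generalized greatest common divisors,
divisibility sequences, and Vojta's conjecture for blowups,
\emph{Monatsh. Math.} 145 (2005), 333--350.

\bibitem{Wald} M. Waldschmidt, \emph{Nombres transcendants et groupes
alg\'ebriques}, Ast\'erisque 69--70, 1979.

\end{thebibliography}

\end{document}
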